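\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\JT}{\mathcal{JT}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dk}{d_{\mathbb K}}
\newcommand{\n}{\overline n}
\newcommand{\m}{\overline m}
\newcommand{\p}{\overline p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Quasi-reflexive spaces and James sums]{On the coarse geometry of quasi-reflexive spaces and James sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
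We show that a quasi-reflexive Banach space equi-coarsely contains Kalton's interlaced graphs if and only if it has a spreading model equivalent to the summing basis of $c_0$. This comes from a structure theorem for Lipschitz maps into spaces $X$ with $X^{**}/X$ reflexive, which also shows that no asymptotically uniformly convex space of this kind contains the graphs. The assumption on the bidual cannot be omitted: a James sum which is asymptotically uniformly smooth and convex can coarsely contain every separable metric space. Finally, for every $n$, the space $c_0$ coarse Lipschitz embeds into a Banach space with separable $n$-th dual, and the least possible distortion is of order $n$.
\end{abstract}

\maketitle

\section{Introduction}

Kalton \cite{K} used the interlaced graphs $([\N]^k,\dk)_{k\in\N}$ to prove that $c_0$ does not coarsely embed into a reflexive space, nor into any space whose iterated duals are all separable. In a reflexive space, every Lipschitz map on such a graph is concentrated near one point on a full subgraph. This is false in the James space $\J$. Nevertheless, Lancien, Petitjean and Proch\'azka \cite[Theorem 4.1]{LPP} proved that the graphs do not equi-coarsely embed into $X^{**}$ under three assumptions: $X$ is quasi-reflexive, $X$ has an equivalent $p$-asymptotically uniformly smooth ($p$-AUS) norm, and $X^*$ has an equivalent $q$-AUS norm, where $p$ and $q$ are conjugate. They also recorded an observation of Motakis: some quasi-reflexive spaces have the summing basis of $c_0$ as a spreading model, and these contain the graphs. Jackson, Krause and Sar\i\ \cite{JKS} later excluded the graphs from the James tree space $\JT$, and from the generalized James and James tree spaces built over spaces with no asymptotic $\ell_\infty^n$'s.

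Our first aim is to find the exact form of the theorem of \cite{LPP}. We prove that the example of Motakis is the only kind there is: \emph{a quasi-reflexive space equi-coarsely contains the graphs if and only if it has the summing basis as a spreading model} (Theorem \ref{quasi}). The method only requires $X^{**}/X$ to be reflexive. In this larger class, any equivalent asymptotically uniformly convex norm excludes the graphs, and so does finite cotype (Corollary \ref{AUC}). Thus the first assumption of \cite{LPP} can be weakened, the second can be deleted, and the third needs no power type. The result applies to the dual and the predual of $\JT$.

One cannot go further along this line. There is a space satisfying both asymptotic assumptions of \cite{LPP}, with $X^{**}/X$ quasi-reflexive, which contains the graphs (Proposition \ref{sharp}). With no restriction on the bidual, such a space can even coarsely contain $c_0$, and we determine which concave compression functions are possible (Theorem \ref{universal}). Sar\i\ \cite{S} recently found a coarse Lipschitz embedding of $c_0$ into a separable dual. Its predual has Szlenk index $\omega^2$, which is minimal for coarse Lipschitz embeddings by \cite{BLPP}. Our example shows that for coarse embeddings the index can be $\omega$.

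In the last section we iterate this construction. Braga, Lancien, Petitjean and Proch\'azka \cite[Problem 1.1]{BLPP} asked whether there is one integer $n$ such that $X^{(n)}$ is non separable for every $X$ which coarsely contains $c_0$. The space of \cite{S} contains $\ell_1$, so it does not decide this. We show that \emph{there is no such $n$}, even for coarse Lipschitz embeddings, and we find the optimal order of the distortion (Theorem \ref{duals}).

\section{Metric and asymptotic notions}

Banach spaces are real, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

\subsection{Coarse embeddings}
A family of metric spaces $(M_i)$ \emph{equi-coarsely embeds} into $X$ if there are maps $f_i:M_i\to X$ and non decreasing functions $\rho,\omega:[0,\infty)\to[0,\infty)$, with $\rho(t)\to\infty$, such that
$$\rho(d(x,y))\le\|f_i(x)-f_i(y)\|\le\omega(d(x,y))\qquad(x,y\in M_i).$$
If $\rho$ and $\omega$ can be taken linear, the embeddings are \emph{equi-Lipschitz}. A single map with these properties is a \emph{coarse embedding}. It is a \emph{coarse Lipschitz embedding with distortion at most $D$} if one can take $\rho(t)=(at-b)_+$ and $\omega(t)=Dat+b$ with $a>0$. Every separable metric space bi-Lipschitz embeds into $c_0$ \cite{A}.

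\subsection{The interlaced graphs}
For an infinite $\M\subset\N$, let $[\M]^k$ be the set of increasing $k$-tuples in $\M$. Distinct $\n,\m$ are adjacent if $n_1\le m_1\le n_2\le\dots\le n_k\le m_k$, or if the same holds with $\n$ and $\m$ exchanged. We write $\dk$ for the graph distance, and call $([\N]^k,\dk)_{k\in\N}$ simply \emph{the graphs}. Let $(s_n)$ be the summing basis of $c_0$. By \cite[Propositions 2.2 and 2.5]{LPP}, $\dk(\n,\m)$ is the maximum of $\big||\n\cap S|-|\m\cap S|\big|$ over the intervals $S$ of $\N$, and
\begin{equation}\label{summing}
\tfrac12\dk(\n,\m)\le\Big\|\sum_{j=1}^ks_{n_j}-\sum_{j=1}^ks_{m_j}\Big\|_\infty\le\dk(\n,\m).
\end{equation}
In particular, if $I\subset\{1,\dots,k\}$ is an interval, then $[\M]^k$ contains two tuples which agree outside the positions in $I$ and are at distance $|I|$.

We say that $X$ \emph{has the summing basis as a spreading model} if there are $A,B>0$ and $(v_n)\subset X$ such that, for all $l\le n_1<\dots<n_l$ and all scalars,
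\begin{equation}\label{spreading}
A\Big\|\sum_{i=1}^la_is_i\Big\|_\infty\le\Big\|\sum_{i=1}^la_iv_{n_i}\Big\|\le B\Big\|\sum_{i=1}^la_is_i\Big\|_\infty .
\end{equation}
Recall that $\|\sum a_is_{n_i}\|_\infty=\max_j|\sum_{i\ge j}a_i|$. Hence, under \eqref{spreading}, the linear map $L_k:s_n\mapsto v_{n+2k}$ satisfies
\begin{equation}\label{Lk}
A\|\xi\|_\infty\le\|L_k\xi\|\le B\|\xi\|_\infty
\end{equation}
whenever $\xi$ is a combination of at most $2k$ of the $s_n$.

\subsection{Asymptotic moduli}
With $H$ ranging over the closed subspaces of finite codimension of $X$, put
$$\overline\rho(t)=\sup_{x\in S_X}\inf_H\sup_{y\in S_H}\|x+ty\|-1,\qquad
\overline\delta(t)=\inf_{x\in S_X}\sup_H\inf_{y\in S_H}\|x+ty\|-1.$$
The norm is AUS if $\overline\rho(t)=o(t)$ at $0$, and $p$-AUS if $\overline\rho(t)\le Ct^p$. It is \emph{asymptotically uniformly convex} (AUC) if $\overline\delta(t)>0$ for all $t>0$. In a dual space, allowing only weak$^*$ closed $H$ gives a smaller modulus $\overline\delta^*$. The norm is AUC$^*$ if $\overline\delta^*(t)>0$ for $t>0$, and $p$-AUC$^*$ if $\overline\delta^*(t)\ge ct^p$ on $[0,1]$ for some $c>0$. A norm is AUS if and only if its dual norm is AUC$^*$. For conjugate $p,q\in(1,\infty)$, it is $p$-AUS if and only if its dual norm is $q$-AUC$^*$ (see \cite[Proposition 3.3]{LPP}).

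\section{Iterated limits and related estimates}\label{limits}

If $Y$ is a closed subspace of $X$, then $Y^{**}/Y$ embeds isomorphically into $X^{**}/X$. So quasi-reflexivity and the reflexivity of $X^{**}/X$ pass to subspaces, and either of them prevents $X$ from containing $\ell_1$.

\emph{In this section $X$ is separable and $E=X^{**}/X$ is reflexive.} Let $Q:X^{**}\to E$ be the quotient map. By the Odell--Rosenthal theorem \cite{OR}, every $z\in X^{**}$ is the weak$^*$ limit of a sequence in $X$ bounded by $\|z\|$. We write $y(n)\to z$ for weak$^*$ convergence in $X^{**}$.

Fix a free ultrafilter $\U$ on $\N$. Consider a bounded function of finitely many integer variables, which come in a prescribed strict order. Then $\Lim$ denotes its iterated limit along $\U$, taken first in the largest variable, then in the next largest, and so on. If $\theta:[\N]^k\to\R$ and $\Lim\theta<c$, an inductive selection gives an infinite $\M$ such that $\theta<c$ on $[\M]^k$.

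For a bounded map $f:[\N]^k\to X$, define $f_j:[\N]^j\to X^{**}$ by
$$f_k=f,\qquad f_{j-1}(\n)=\text{weak}^*\text{-}\lim_{n,\U}f_j(\n,n).$$
Let $u_j(f)=\Lim Qf_j\in E$, the limits being weak limits in $E$. Thus $f_0\in X^{**}$, $u_0(f)=Qf_0$ and $u_k(f)=0$. These objects depend linearly on $f$. We call $f$ \emph{negligible} if $f_0=0$ and $u_j(f)=0$ for all $j$. The next lemma extends the double limit argument of \cite[Section 3]{K}.

\begin{lem}\label{shuffle}
Let $\varphi:[\N]^k\to X$ be negligible and let $g:[\N]^r\to X^*$ be bounded. For any prescribed way of interlacing the variables $n_1<\dots<n_k$ and $p_1<\dots<p_r$, we have $\Lim\langle\varphi(\n),g(\p)\rangle=0$.
\end{lem}

\begin{proof}
Put $g_r=g$, and let $g_{i-1}(\p)\in X^*$ be the $\sigma(X^*,X)$-limit of $g_i(\p,p)$ along $\U$. The $\sigma(X^{***},X^{**})$-limit of the same sequence is $g_{i-1}(\p)+\beta_i(\p)$, where $\beta_i$ is a bounded map with values in $X^\perp=E^*$.

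If an initial segment of the list of variables consists of $p_1,\dots,p_i$ and $n_1,\dots,n_j$, let $\Lambda(i,j)=\Lim\langle\varphi_j,g_i\rangle$. If its last variable is $n_j$, then $\Lambda(i,j)=\Lambda(i,j-1)$. If it is $p_i$, then
$$\Lambda(i,j)=\Lambda(i-1,j)+\Lim\langle Q\varphi_j(n_1,\dots,n_j),\beta_i(p_1,\dots,p_{i-1})\rangle .$$
Bounded subsets of $E$ and $E^*$ are relatively weakly compact, and their pairing is separately weakly continuous. So the last term equals $\langle u_j(\varphi),\Lim\beta_i\rangle=0$. Therefore $\Lambda(r,k)=\Lambda(0,0)=\langle\varphi_0,g_0\rangle=0$.
\end{proof}

\begin{lem}\label{assoc}
Let $f:[\N]^k\to X$ be bounded. There are $z_1,\dots,z_k\in X^{**}$ such that, whenever $y_j(n)\in X$ and $y_j(n)\to z_j$, the map $\n\mapsto f(\n)-\sum_jy_j(n_j)$ is negligible.
\end{lem}

\begin{proof}
Since $\sum_j(u_{j-1}(f)-u_j(f))=Qf_0$, we can choose the $z_j$ with $Qz_j=u_{j-1}(f)-u_j(f)$ and $\sum_jz_j=f_0$. For $h(\n)=\sum_jy_j(n_j)$ we have $h_j=\sum_{l\le j}y_l(n_l)+\sum_{l>j}z_l$. So $h_0=f_0$ and $u_j(h)=\sum_{l>j}Qz_l=u_j(f)$.
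\end{proof}

We now measure how small alternating sums of such sequences can be made by taking convex combinations. The construction is in the spirit of Maurey's double dual types \cite{M} and of the equal signs additive norms of Brunel and Sucheston \cite{BS}. For a convex Lipschitz function $\psi$ on $X$ and $z\in X^{**}$, put
$$\widehat\psi(z)=\inf\big\{\liminf_n\psi(y(n)):\ y(n)\in X,\ y(n)\to z\big\}.$$

\begin{lem}\label{mazur}
Let $y(n)\to z$ and $C_a=\conv\{y(n):n\ge a\}$. Given convex Lipschitz functions $\psi_1,\dots,\psi_l$, $a\in\N$ and $\eps>0$, there is $y\in C_a$ with $\psi_i(y)\le\widehat\psi_i(z)+\eps$ for all $i$. Moreover, $\widehat\psi(z)=\lim_a\inf_{C_a}\psi$ for every convex Lipschitz $\psi$.
\end{lem}

\begin{proof}
Choose $y^i(n)\to z$ with $\psi_i(y^i(n))\le\widehat\psi_i(z)+\eps/2$ for all $n$. The sequence $(y(n)-y^i(n))_{i\le l}$ is weakly null in $X^l$. By Mazur's theorem there are convex weights $(c_n)_{n\ge a}$ making all the vectors $\sum_nc_n(y(n)-y^i(n))$ as small as we wish. Take $y=\sum_nc_ny(n)$. The last assertion follows, because any sequence whose $a$-th term lies in $C_a$ converges weak$^*$ to $z$.
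\end{proof}

For a convex $1$-Lipschitz function $\phi$ on $X$ and $z\in X^{**}$, define
$$T_z\phi(v)=\widehat{\phi(v+\cdot)}(z)=\lim_a\inf_{y\in C_a}\phi(v+y)\qquad(v\in X).$$
The second formula shows that $T_z\phi$ is again convex and $1$-Lipschitz. The operator $T_z$ preserves order and commutes with adding constants. We have $T_0\phi=\phi$, and $T_{z+x}\phi(v)=T_z\phi(v+x)$ for $x\in X$. Hence $D_e=T_zT_{-z}$ depends only on $e=Qz$. We set
$$\Delta(e_1,\dots,e_k)=\big(D_{e_1}\cdots D_{e_k}\|\cdot\|\big)(0)\qquad(e_1,\dots,e_k\in E).$$

\begin{lem}\label{delta}
\begin{enumerate}[(i)]
\item $|\Delta(e_1,\dots,e_k)-\Delta(e_1',\dots,e_k')|\le2\sum_j\|e_j-e_j'\|$.
\item Deleting an entry does not increase $\Delta$.
\item $\|e\|\le\Delta(e)\le2\|e\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) There is a sequence bounded by $\|z-z'\|$ which converges weak$^*$ to $z-z'$, so $|T_z\phi-T_{z'}\phi|\le\|z-z'\|$. Change one entry at a time and take the infimum over representatives.

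(ii) The operator $D_e$ fixes the affine $1$-Lipschitz functions, and $\phi$ is a supremum of such functions. So $D_e\phi\ge\phi$.

(iii) The upper bound follows from (i), as $\Delta(0)=0$. For the lower one, note that $(T_{-z}\|\cdot\|)(v)\ge\|v-z\|\ge\|Qz\|$ for all $v\in X$.
\end{proof}

\begin{lem}\label{realize}
Let $z_1,\dots,z_k\in X^{**}$, $e_j=Qz_j$ and $\eps>0$. There are sequences $y_j(n)\to z_j$ in $X$ such that
$$\Big\|\sum_{i=1}^r\big(y_{j_i}(n_i)-y_{j_i}(m_i)\big)\Big\|\le\Delta(e_{j_1},\dots,e_{j_r})+\eps$$
for all $r$, all $j_1,\dots,j_r\le k$ and all $2r\le n_1<m_1<\dots<n_r<m_r$.
\end{lem}

\begin{proof}
Start from any sequences $y_j'(n)\to z_j$. By induction on $n$, use Lemma \ref{mazur} to choose $y_j(n)\in\conv\{y_j'(l):l\ge n\}$ such that
$$\phi(v\pm y_j(n))\le T_{\pm z_j}\phi(v)+\eps2^{-n}$$
for the following finitely many $v$ and $\phi$. The vector $v$ is any combination, with coefficients $0,\pm1$, of the $y_i(l)$ with $l<n$. The function $\phi$ is obtained from the norm by applying at most $n$ of the operators $T_{\pm z_i}$. Now apply this inequality $2r$ times, removing the terms of the sum from the last to the first.
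\end{proof}

\begin{prop}\label{lower}
Let $f:[\N]^k\to X$ be $1$-Lipschitz and let $z_1,\dots,z_k$ be given by Lemma \ref{assoc}. Then $\Delta(Qz_1,\dots,Qz_k)\le1$.
\end{prop}

\begin{proof}
Choose $y_j(n)\to z_j$. Put $h(\n)=\sum_jy_j(n_j)$ and $C_j[a,b]=\conv\{y_j(n):a\le n\le b\}$. If $K\subset X$ is compact and $\phi$ is convex and $1$-Lipschitz, then
\begin{equation}\label{compact}
\lim_a\lim_b\ \min_{K\pm C_j[a,b]}\phi=\min_KT_{\pm z_j}\phi .
\end{equation}
This follows from Lemma \ref{mazur}, since pointwise convergence of $1$-Lipschitz functions is uniform on $K$. For $\p\in[\N]^{4k}$ consider the compact convex set
$$K(\p)=\sum_{j=1}^k\big(C_j[p_{4j-3},p_{4j-2}]-C_j[p_{4j-1},p_{4j}]\big).$$
Applying \eqref{compact} $2k$ times gives $\Lim d(0,K(\p))=\Delta(Qz_1,\dots,Qz_k)$.

By the Hahn--Banach theorem there is $g(\p)\in B_{X^*}$ with $g(\p)\ge d(0,K(\p))$ on $K(\p)$. Order the variables so that, for all $j$,
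$$p_{4j-3}<n_j<p_{4j-2}<p_{4j-1}<m_j<p_{4j}.$$
Then $h(\n)-h(\m)\in K(\p)$, and $\n,\m$ are adjacent. As $f-h$ is negligible, two applications of Lemma \ref{shuffle} give
\begin{align*}
\Lim d(0,K(\p))&\le\Lim\langle h(\n)-h(\m),g(\p)\rangle\\
&=\Lim\langle f(\n)-f(\m),g(\p)\rangle\le1.\qedhere
\end{align*}
\end{proof}

\section{The general results}

Here are the two main statements.

\begin{thm}\label{quasi}
For a quasi-reflexive Banach space $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item The graphs equi-coarsely embed into $X$.
\item The graphs equi-Lipschitz embed into $X$.
\item $X$ has the summing basis as a spreading model.
\end{enumerate}
\end{thm}

\begin{thm}\label{general}
Assume that $X^{**}/X$ is reflexive and that the graphs equi-coarsely embed into $X$. Then there is $C\ge1$ with the following property. For every $m$ there are normalized weakly null sequences $(d_j(n))_n$, $1\le j\le m$, in $X$ such that, for all $n_1<\dots<n_m$ and all scalars,
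$$\Big\|\sum_{j=1}^ma_jd_j(n_j)\Big\|\le C\max_j|a_j|.$$
\end{thm}

\begin{cor}\label{AUC}
Assume that $X^{**}/X$ is reflexive.
\begin{enumerate}[(i)]
\item If $X$ has an equivalent AUC norm, or has finite cotype, then the graphs do not equi-coarsely embed into $X$.
\item If $X^*$ has an equivalent AUS norm, then they do not equi-coarsely embed into $X^{**}$.
\end{enumerate}
In particular, they do not equi-coarsely embed into $\JT^*$, nor into the predual of $\JT$.
\end{cor}

\begin{proof}
(i) The conclusion of Theorem \ref{general} is clearly incompatible with finite cotype. Suppose that it holds for an AUC norm. If $1\le\|v\|\le C$, then $\liminf_n\|v+d_j(n)\|\ge\|v\|+\overline\delta(1/C)$. Choosing $n_1,\dots,n_m$ in turn, we get $C\ge1+(m-1)\overline\delta(1/C)/2$. This fails for large $m$.

(ii) Since $X^{***}/X^*\simeq(X^{**}/X)^*$, the reflexivity of the quotient passes to $X^*$ and then to $X^{**}$. The latter has an equivalent AUC$^*$ norm, so (i) applies.

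Finally, if $\mathcal B\subset\JT^*$ is the predual of $\JT$, then $\mathcal B^{**}/\mathcal B$ is isomorphic to a Hilbert space \cite{LS}, and $\JT^*=\mathcal B^{**}$ is AUC \cite{G}.
\end{proof}

Part (ii) contains \cite[Theorem 4.1]{LPP}. Let us describe the proof of the two theorems. In \cite{LPP}, \cite{BLPP} and \cite{JKS}, a Lipschitz map is expanded along a tree, so that the $j$-th term depends on all of $n_1,\dots,n_j$. We show that, up to an error independent of $k$, the $j$-th term can be made to depend on $n_j$ alone. Its oscillation is then controlled by a single vector $e_j\in X^{**}/X$. For a coarse embedding, a fixed proportion of the $e_j$ must be large, while $\Delta(e_1,\dots,e_k)$ stays bounded.

\begin{prop}\label{additive}
Let $X$ be separable with $X^{**}/X$ reflexive, and let $f:[\N]^k\to X$ be $1$-Lipschitz. There are an infinite $\M\subset\N$ and sequences $y_j(n)\to z_j\in X^{**}$ in $X$ such that
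$$\Big\|f(\n)-\sum_{j=1}^ky_j(n_j)\Big\|\le4\qquad(\n\in[\M]^k).$$
Moreover, with $e_j=Qz_j$, we have $\Delta(e_1,\dots,e_k)\le1$ and $\|y_j(n)-y_j(m)\|\le2\|e_j\|+1/k$ for all $n,m\in\M$.
\end{prop}

\begin{proof}
Take the $z_j$ from Lemma \ref{assoc}, and the $y_j$ from Lemma \ref{realize} with $\eps=1/k$. The last two estimates follow from Proposition \ref{lower} and Lemma \ref{delta}(iii), provided that $\min\M\ge2$.

The map $\varphi(\n)=f(\n)-\sum_jy_j(n_j)$ is negligible. For $2k\le n_1<m_1<\dots<n_k<m_k$ we have $\|\varphi(\n)-\varphi(\m)\|\le3$. So if $g(\n)\in B_{X^*}$ norms $\varphi(\n)$, then
$$\|\varphi(\n)\|\le3+\langle\varphi(\m),g(\n)\rangle .$$
By Lemma \ref{shuffle}, $\Lim\|\varphi\|\le3$, and the existence of $\M$ follows.
\end{proof}

\begin{lem}\label{many}
Let $X$ be separable with $X^{**}/X$ reflexive, and assume that the graphs equi-coarsely embed into $X$. There is $\theta>0$ such that, for every $m$, one can find $e_1,\dots,e_m\in X^{**}/X$ with $\theta\le\|e_j\|\le1$ and $\Delta(e_1,\dots,e_m)\le1$.
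\end{lem}

\begin{proof}
After rescaling, the embeddings are $1$-Lipschitz. Fix $N$ with $\rho(N)\ge11$. Apply Proposition \ref{additive} to the embedding of $[\N]^k$, where $k=mN$, and split $\{1,\dots,k\}$ into $m$ intervals of length $N$. For each such interval $I$, take two tuples of $[\M]^k$ at distance $N$ which agree outside $I$. They give
$$11\le8+\sum_{j\in I}(2\|e_j\|+1/k)\le9+2\sum_{j\in I}\|e_j\| .$$
So $\|e_j\|\ge1/N$ for some $j\in I$. Keep one such $e_j$ in each interval and use Lemma \ref{delta}(ii) and (iii).
\end{proof}

The graphs are countable, so in the next two proofs we may replace $X$ by a separable subspace.

\begin{proof}[Proof of Theorem \ref{quasi}]
(ii)$\Rightarrow$(i) is trivial. (iii)$\Rightarrow$(ii) is the observation of Motakis \cite[Proposition 4.3]{LPP}, and follows from \eqref{summing} and \eqref{Lk}.

Assume (i) and let $\theta$ be as in Lemma \ref{many}. Consider the sets
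$$K_m=\{e\in X^{**}/X:\ \theta\le\|e\|\le1,\ \Delta(\underbrace{e,\dots,e}_{m})\le2\}.$$
Since $X^{**}/X$ is finite dimensional, Lemma \ref{delta} shows that they are compact and decreasing. They are also non empty. Indeed, a long enough list given by Lemma \ref{many} contains $m$ terms within $1/(2m)$ of one of its terms $e$, and then $e\in K_m$ by Lemma \ref{delta}(i) and (ii). Choose $z\in X^{**}$ with $Qz\in\bigcap_mK_m$. Lemma \ref{realize} yields $v_n\to z$ such that
\begin{equation}\label{alternating}
\Big\|\sum_{i=1}^{2r}(-1)^iv_{n_i}\Big\|\le3\qquad\text{whenever }2r\le n_1<\dots<n_{2r}.
\end{equation}

As $z\notin X$, the sequence $(v_n)$ is weakly Cauchy and not weakly convergent. Such a sequence has a basic subsequence which dominates the summing basis \cite[Proposition 2.2]{R}. Passing to it preserves \eqref{alternating} and gives the lower bound in \eqref{spreading}.

For the upper bound, let $l\le n_1<\dots<n_l$ and $b_j=\sum_{i\ge j}a_i$. Then
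$$\sum_{i=1}^la_iv_{n_i}=b_1v_{n_1}+\sum_{j=2}^lb_j(v_{n_j}-v_{n_{j-1}}).$$
The sum of any subfamily of the differences $v_{n_j}-v_{n_{j-1}}$ telescopes to a sum of the form \eqref{alternating}. By convexity, the norm of the right hand side is at most $(\sup_n\|v_n\|+6)\max_j|b_j|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $e_j=Qz_j$, $j\le m$, from Lemma \ref{many}, and $y_j(n)\to z_j$ from Lemma \ref{realize} with $\eps=1$. For every $p$,
$$\liminf_{p'}\|y_j(p)-y_j(p')\|\ge\|y_j(p)-z_j\|\ge\theta .$$
So there are $2m\le p_1<p_1'<p_2<p_2'<\cdots$ such that all the vectors $w_j(n)=y_j(p_n)-y_j(p_n')$ have norm at least $\theta/2$. Each sequence $(w_j(n))_n$ is weakly null. By Lemma \ref{delta}(ii), $\|\sum_{j\in S}w_j(n_j)\|\le2$ for all $S\subset\{1,\dots,m\}$ and all $n_1<\dots<n_m$. Hence $\|\sum_ja_jw_j(n_j)\|\le4\max_j|a_j|$. After normalization we obtain the result with $C=8/\theta$.
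\end{proof}

\begin{remark}
Theorem \ref{quasi} does not extend to all spaces with $X^{**}/X$ reflexive. Let $X=(\sum_n\ell_\infty^n(\J))_{\ell_2}$, where $\J$ has the quadratic variation norm. For each interval $W\subset\{1,\dots,k\}$, the map $f_W(\n)=|W|^{-1/2}\sum_{j\in W}s_{n_j}\in\J$ is $\sqrt2$-Lipschitz. If $\dk(\n,\m)=d>0$, then for some $t$ the set $W$ of those $j$ for which $t$ lies in $[\min(n_j,m_j),\max(n_j,m_j))$ is an interval with at least $d/2$ elements. The coordinate $t+1$ of $f_W(\n)-f_W(\m)$ then has modulus $|W|^{1/2}$. So the maps $(f_W)_W$ embed the graphs equi-coarsely into $X$.

On the other hand, a sequence satisfying \eqref{spreading} has no weakly convergent subsequence, because spreading models of weakly null sequences are unconditional. If $X$ contained such a sequence, then after extraction one of its $\J$-coordinates would be weakly Cauchy and not weakly convergent, with bounded alternating sums as in \eqref{alternating}. As in the proof of Theorem \ref{quasi}, the graphs would embed into $\J$, which is false.
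\end{remark}

\section{The James sums}

Let $p,q\in(1,\infty)$ be conjugate. Let $Y$ be a Banach space, and let $\{0\}=Y_0\subset Y_1\subset\cdots$ be finite dimensional subspaces with dense union. Denote by $V_p(Y)$ the space of sequences $\gamma=(\gamma(t))_{t\ge0}$, with $\gamma(t)\in Y_t$, for which
$$\|\gamma\|=\sup_{t_0<\dots<t_l}\Big(\sum_{i=1}^l\|\gamma(t_i)-\gamma(t_{i-1})\|^p\Big)^{1/p}<\infty .$$
The \emph{James sum} $\J_p(Y)$ is the subspace of those $\gamma$ which tend to $0$. It depends on $(Y_t)$. For $p=2$ this is the $J$-sum of Bellenot \cite{B}. Note that $\|\gamma\|\ge\sup_t\|\gamma(t)\|$. The following facts are essentially known, and we recall the proof.

\begin{prop}\label{Jsum}
Let $X=\J_p(Y)$. Then $X^*$ is separable and $X^{**}/X\simeq Y$. Moreover, $X$ has an equivalent $p$-AUS norm and $X^*$ has an equivalent $q$-AUS norm.
\end{prop}

\begin{proof}
The $p$-variation of any $\gamma\in V_p(Y)$ on $[t,\infty)$ tends to $0$. Hence $\gamma$ converges in $Y$, the eventually constant sequences are dense in $V_p(Y)$, and the coordinate spaces $Y_t$ form a finite dimensional decomposition of $X$.

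Let $\gamma_1,\dots,\gamma_n\in X$ be supported in successive intervals which cover $\N_0$. In a sum defining $\|\sum\gamma_i\|$, each interval contains at most two endpoints of increments not contained in it. Hence $\|\sum\gamma_i\|^p\le(1+2^p)\sum\|\gamma_i\|^p$. So the decomposition is shrinking and $X^{**}$ identifies with $V_p(Y)$, weak$^*$ convergence of bounded nets being coordinatewise.

By duality, $|x^*|=\sup(\sum_i\|P_{I_i}^*x^*\|^q)^{1/q}$ is an equivalent dual norm on $X^*$. Here the supremum is over disjoint finite intervals, and $P_I$ is the coordinate projection. This norm satisfies $|x^*+y^*|^q\ge|x^*|^q+|y^*|^q$ for successive blocks. So it is $q$-AUC$^*$, and its predual norm is $p$-AUS.

The norm of $V_p(Y)$ is weak$^*$ lower semicontinuous. If $\gamma$ is constant on $[t,\infty)$ and $\gamma'$ vanishes on $[0,t]$, then $\|\gamma+\gamma'\|^p\ge\|\gamma\|^p+\|\gamma'\|^p$. So this norm is $p$-AUC$^*$, and its predual norm on $X^*$ is $q$-AUS.

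Finally, $\gamma\mapsto\lim_t\gamma(t)$ has kernel $X$ and maps the unit ball of $V_p(Y)$ onto a dense subset of $B_Y$. It is therefore onto.
\end{proof}

If $\N_0$ is split into intervals on which $\gamma$ takes constant values $c_1,c_2,\dots$, then
\begin{equation}\label{steps}
\|\gamma\|\le2\Big(\sum_l\|c_l\|^p\Big)^{1/p}.
\end{equation}
We shall use this as follows. Let $(a_t)$ and $(b_t)$ be non increasing sequences in $\N_0$ with $|a_t-b_t|\le1$. Suppose that $\gamma(t)$ depends only on $(a_t,b_t)$, and that $\|\gamma(t)\|\le\eps_{\min(a_t,b_t)}$. At most three pairs have a given minimum, so
\begin{equation}\label{pairs}
\|\gamma\|\le2\Big(3\sum_{j\ge0}\eps_j^p\Big)^{1/p}.
\end{equation}

Let $G\subset c_0$ be the set of finitely supported sequences with values in $\N_0$. Its metric is a graph metric. The map $\pi(x)=(\lfloor x_1^+\rfloor,\lfloor x_1^-\rfloor,\lfloor x_2^+\rfloor,\dots)$ from $c_0$ to $G$ satisfies
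\begin{equation}\label{grid}
\tfrac12\|x-y\|-1\le\|\pi(x)-\pi(y)\|\le\|x-y\|+1 .
\end{equation}
For $x\in G$ and $j,t\in\N_0$, put
$$S_jx=((x_i-j)_+)_{i\ge1},\qquad\tau_t(x)=\max_i\big(x_i-(t+1-i)_+\big)_+ .$$
The following properties are immediate.
\begin{itemize}
\item Each $\tau_t$ is $1$-Lipschitz, and $\tau_t(S_jx)=(\tau_t(x)-j)_+$.
\item As $t$ increases, $\tau_t(x)$ decreases from $\tau_0(x)=\|x\|$ to $0$, taking every intermediate integer value.
\item $S_{\tau_t(x)}x$ lies in the finite set $G_t=\{x\in G:x_i\le(t+1-i)_+\text{ for all }i\}$.
\end{itemize}
Retractions of the form $x\mapsto S_{\tau_t(x)}x$ onto finite subsets of the grid are the main tool of \cite{S}. What we exploit here is that the path $t\mapsto S_{\tau_t(x)}x$ has few jumps, and that a truncation can bring it back to $0$. For $h\in\N_0$ and $x\in G$, let
$$U_0(h,x)=\big(\min\{h,(x_i-m)_+\}\big)_{i\ge1,\,m\ge0}\in Z_0:=c_0(\N\times\N_0).$$
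Let $X_p=\J_p(Z_0)$, where $Y_t$ consists of the vectors supported in $\{i\le t,\ m<t\}$. By Proposition \ref{Jsum}, $X_p$ satisfies both asymptotic assumptions of \cite{LPP}, and it has an equivalent AUC norm.

\begin{thm}\label{universal}
Let $\rho:[0,\infty)\to[0,\infty)$ be concave and non decreasing, with $\rho(0)=0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\sum_{n\ge1}(\rho(n)/n)^p<\infty$.
\item There are $C>0$ and $f:c_0\to X_p$ such that, for all $x,y$,
$$\rho(\|x-y\|)-C\le\|f(x)-f(y)\|\le C\|x-y\|+C.$$
\item There are $C>0$, a $p$-AUC$^*$ dual space $Z^*$ and $C$-Lipschitz maps $f_k:[\N]^k\to Z^*$ with $\|f_k(\n)-f_k(\m)\|\ge\rho(\dk(\n,\m))-C$ for all $k,\n,\m$.
\end{enumerate}
In particular, every separable metric space coarsely embeds into $X_p$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $w(j)=\rho(j)/j$ for $j\ge1$, and $w(0)=w(1)$. Then $w$ is non increasing, $\sum_jw(j)^p<\infty$ and $j(w(j)-w(j+1))\le w(j)$. Put $\Gamma_j(x)=U_0(j,S_jx)$, so that
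$$\|\Gamma_j(x)\|\le j,\qquad\|\Gamma_j(x)-\Gamma_{j'}(y)\|\le\|x-y\|+|j-j'|.$$
For $x\in G$ define
$$\gamma_x(t)=w(\tau_t(x))\,\Gamma_{\tau_t(x)}(x).$$
We have $\gamma_x(t)\in Y_t$ because $S_{\tau_t(x)}x\in G_t$. Also $\gamma_x(t)=0$ for large $t$. So $\gamma_x\in X_p$.

Let $\|x-y\|=1$. Fix $t$ and suppose, by symmetry, that $j=\tau_t(x)\le j'=\tau_t(y)$. Then $j'\le j+1$ and
$$\|\gamma_x(t)-\gamma_y(t)\|\le2w(j')+j(w(j)-w(j'))\le3w(j).$$
By \eqref{pairs}, the map $x\mapsto\gamma_x$ is Lipschitz on $G$.

Now let $d=\|x-y\|\ge2$, say $d=x_i-y_i$. Since $d\le\|x\|$, there is $t$ with $\tau_t(x)=j:=\lfloor d/2\rfloor$. At the coordinate $(i,y_i)$, the vector $\gamma_x(t)$ has the value $w(j)j=\rho(j)$, while $\gamma_y(t)$ vanishes. So $\|\gamma_x-\gamma_y\|\ge\rho(\lfloor d/2\rfloor)\ge\rho(d)/3$. By \eqref{grid} and concavity, a multiple of $x\mapsto\gamma_{\pi(x)}$ satisfies (ii).

(ii)$\Rightarrow$(iii). Use \eqref{summing} and the $p$-AUC$^*$ space $V_p(Z_0)\supset X_p$.

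(iii)$\Rightarrow$(i). We use the tree decomposition obtained in \cite[Section 3]{BLPP} for Lipschitz maps into a $p$-AUC$^*$ dual, following the first half of the proof of \cite[Theorem 4.1]{LPP}. It gives a constant $c$, independent of $k$, with the following property. For each $k$ there are an infinite $\M$, vectors $x^*(\cdot)$ and numbers $K_1,\dots,K_k\ge0$ such that $\sum_iK_i^p\le c$ and, for $\n\in[\M]^k$,
$$f_k(\n)=x^*(\emptyset)+\sum_{i=1}^kx^*(n_1,\dots,n_i),\qquad\|x^*(n_1,\dots,n_i)\|\le K_i .$$
Two tuples at distance $N$ which differ only in their last $N$ entries give $\rho(N)-C\le2\sum_{i>k-N}K_i$. By Hardy's inequality,
$$\sum_{N\le k}\big((\rho(N)-C)_+/N\big)^p\le(2q)^pc .$$
Let $k\to\infty$, and recall that $\sum N^{-p}<\infty$.

For the last assertion, take $\rho(t)=t^\alpha$ with $0<\alpha<1/q$.
\end{proof}

A variant of this construction shows that the assumption on $X^{**}/X$ in Corollary \ref{AUC} cannot be relaxed even to quasi-reflexivity.

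\begin{prop}\label{sharp}
There is a Banach space $X$, with $X^{**}/X$ quasi-reflexive, such that $X$ has an equivalent $p$-AUS norm, $X^*$ has an equivalent $q$-AUS norm, and the graphs equi-coarsely embed into $X$.
\end{prop}

\begin{proof}
By \cite{FOSZ} (see \cite[Proposition 4.3]{LPP}), there is a quasi-reflexive space $W$ spanned by a sequence $(v_n)$ satisfying \eqref{spreading}. Let $Y=W\oplus W$, and let $Y_t$ be spanned by $v_1,\dots,v_t$ in both summands. Put $X=\J_p(Y)$. By Proposition \ref{Jsum}, only the embeddings remain to be built. We apply $L_k$ to complex sequences through their real and imaginary parts.

Fix $0<\alpha<1/q$. For $j,a\in\N_0$ put
$$\Psi(j,a)=\sum_{r\ge0}4^{\alpha r}\big(1-|4^{-r}j-2|\big)_+\min\{1,4^{-r}(a-j)_+\}\,e^{\sqrt{-1}\,\pi a/4^{r+1}} .$$
The $r$-th term vanishes unless $4^r<j<3\cdot4^r$. So $\Psi(j,a)=0$ if $j=0$ or $a\le j$, and there is a constant $C$ such that
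\begin{equation}\label{psi}
|\Psi(j,a)-\Psi(j',a')|\le C(1+\min(j,j'))^{\alpha-1}\quad\text{if }|j-j'|,|a-a'|\le1 .
\end{equation}

For $\n\in[\N]^k$, the sequence $x=\sum_js_{n_j}$ decreases from $x_1=k$ to $0$ by steps of size at most $1$. Put $\xi_{\n}(t)=(\Psi(x_{t+1},x_i))_{i\ge1}$. This is a combination of the $s_{n_j}$ with $n_j\le t$, and it vanishes for large $t$. So we can define $f_k(\n)\in X$ by $f_k(\n)(t)=0$ for $t<2k$ and
$$f_k(\n)(t+2k)=L_k\xi_{\n}(t)\qquad(t\ge0).$$
Since $(1-\alpha)p>1$, it follows from \eqref{summing}, \eqref{Lk}, \eqref{psi} and \eqref{pairs} that the $f_k$ are uniformly Lipschitz.

Let $N=4^{r+1}$ and $\dk(\n,\m)\ge4N$, and put $y=\sum_js_{m_j}$. By \eqref{summing} we may assume that $x_{i_0}-y_{i_0}\ge2N$ for some $i_0$. As $x_1=y_1$, there is $i<i_0$ with $x_i-y_i=N$, and then $y_i\ge x_{i_0}-N\ge N$. We retain only the symmetric conditions $|x_i-y_i|=N$ and $x_i,y_i\ge N$.

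Choose $t$ with $\max(x_{t+1},y_{t+1})=2\cdot4^r$, and assume by symmetry that $x_{t+1}=2\cdot4^r$. Then $\Psi(x_{t+1},x_i)=4^{\alpha r}\zeta$ with $|\zeta|=1$. If $y_{t+1}>4^r$, then $\Psi(y_{t+1},y_i)$ is a non positive multiple of $\zeta$. Otherwise its modulus is at most $4^{\alpha(r-1)}$. In both cases
$$\|\xi_{\n}(t)-\xi_{\m}(t)\|_\infty\ge(1-4^{-\alpha})4^{\alpha r}.$$
By \eqref{Lk}, the $f_k$ are equi-coarse embeddings.
\end{proof}

\section{A result on iterated duals}

Iterating the James sum shows that the order of the non separable dual in Kalton's theorem cannot be bounded in advance.

\begin{thm}\label{duals}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item There is a Banach space $X$, with $X^{(2n+1)}$ separable, into which $c_0$ coarse Lipschitz embeds with distortion at most $6(n+1)$.
\item If $X^{(2n)}$ is separable, then every coarse Lipschitz embedding of $c_0$ into $X$ has distortion at least $n/2$.
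\end{enumerate}
\end{thm}

\begin{proof}
(i) Starting from $Z_0$ and $U_0$, we build separable spaces $Z_s$ and maps $U_s:\N_0\times G\to Z_s$ with the following properties.
\begin{enumerate}[(a)]
\item $U_s(0,x)=0$ and $U_s(h,x)=U_s(\min\{h,\|x\|\},x)$.
\item For each $R$, $U_s$ is bounded on $\N_0\times\{x\in G:\|x\|\le R\}$.
\item $Z_s^{(2s+1)}$ is separable.
\end{enumerate}
These hold for $s=0$. Suppose that they hold for $s$. By (a), the set $U_s(\N_0\times G_t)$ is finite, and it equals $\{0\}$ for $t=0$. Choose increasing finite dimensional subspaces $Y_t$ of $Z_s$ which contain these sets, with $Y_0=\{0\}$ and with dense union. Put $Z_{s+1}=\J_2(Z_s)$ and
$$U_{s+1}(h,x)(t)=U_s\big(\min\{h,\tau_t(x)\},\,S_{\tau_t(x)}x\big).$$
This path lies in $Y_t$ at time $t$, vanishes for large $t$, and has at most $\|x\|$ jumps. Property (a) is clear, and (b) follows from \eqref{steps}. By Proposition \ref{Jsum}, $Z_{s+1}^*$ is separable and $Z_{s+1}^{***}\simeq Z_{s+1}^*\oplus Z_s^*$. Dualizing this relation $2s$ times, two steps at a time, gives (c).

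Evaluation at $t_1$, then at $t_2,\dots,t_n$, and finally at $(i,m)$ defines an operator $T:Z_n\to\ell_\infty(\N_0^n\times\N\times\N_0)$ of norm at most $1$. Put $\sigma_0=0$ and $\sigma_s=\max\{\tau_{t_1}(x),\dots,\tau_{t_s}(x)\}$. Since $\tau_{t_{s+1}}(S_{\sigma_s}x)=\sigma_{s+1}-\sigma_s$, the corresponding coordinate of $TU_n(h,x)$ is
\begin{equation}\label{coordinate}
\min\big\{h,\ \sigma_1-\sigma_0,\ \dots,\ \sigma_n-\sigma_{n-1},\ (x_i-\sigma_n-m)_+\big\}.
\end{equation}
Each $\sigma_s$ is a $1$-Lipschitz function of $x$. Therefore
\begin{equation}\label{up}
\|TU_n(h,x)-TU_n(h',y)\|\le2\qquad\text{if }|h-h'|\le1\text{ and }\|x-y\|\le1 .
\end{equation}
Next let $d=\|x-y\|=x_i-y_i$ and $j=\lfloor d/(n+1)\rfloor$. Choose $t_s$ with $\tau_{t_s}(x)=sj$, and let $m=y_i$. Then \eqref{coordinate} equals $\min\{h,j\}$, while the same coordinate of $TU_n(h',y)$ is $0$. Thus, for all $h$ and $h'$,
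\begin{equation}\label{down}
\|TU_n(h,x)-TU_n(h',y)\|\ge\min\{h,\lfloor d/(n+1)\rfloor\}.
\end{equation}

It remains to glue along annuli, as in \cite{K04} and \cite{S}. For $r\ge0$, let $M_r\ge1$ bound $\|U_n(h,x)\|$ for $\|x\|\le2^{r+2}$, and consider the equivalent norm
$$|z|_r=\max\{\|Tz\|,\|z\|/M_r\}$$
on $Z_n$. The space $X=\big(\sum_r(Z_n,|\cdot|_r)\big)_{\ell_2}$ has a separable dual of order $2n+1$. Put $\lambda_r(a)=(\min\{a-2^r,2^{r+2}-a\})_+$ and define $F:G\to X$ by
$$F(x)=\big(U_n(\lambda_r(\|x\|),x)\big)_{r\ge0}.$$

Let $\|x-y\|=1$ and $a=\min\{\|x\|,\|y\|\}$. The $r$-th coordinates of $F(x)$ and $F(y)$ vanish unless $2^r\le a<2^{r+2}$. This leaves at most two values of $r$. For each of them, the two coordinates are at $|\cdot|_r$-distance at most $2$, by \eqref{up} and the choice of $M_r$. So $F$ is $2\sqrt2$-Lipschitz.

Now let $d=\|x-y\|=x_i-y_i\ge2$. Choose $r$ with $3\cdot2^{r-1}\le\|x\|\le3\cdot2^r$. Then $\lambda_r(\|x\|)\ge\|x\|/3\ge d/(n+1)$, and \eqref{down} gives $\|F(x)-F(y)\|\ge\lfloor d/(n+1)\rfloor$. By \eqref{grid}, $F\circ\pi$ has distortion at most $4\sqrt2(n+1)\le6(n+1)$.

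(ii) This is Kalton's argument with the constants kept. In \cite[Section 3]{K}, a linear map $h\mapsto\partial^nh\in X^{(2n)}$ is defined on the Lipschitz maps $h:[\N]^n\to X$. It is shown there that $\|h(\m)\|\le\|\partial^nh\|+\operatorname{Lip}(h)+1$ on $[\M]^n$ for some infinite $\M$.

Suppose that $\|x-y\|-b\le\|f(x)-f(y)\|\le D\|x-y\|+b$ on $c_0$. For $\lambda>0$ and $A\subset\N$, put $h_A(\m)=f(\lambda\mathbf 1_A\sum_js_{m_j})$, with the pointwise product. This map is $(D\lambda+b)$-Lipschitz. By separability there are $A\ne A'$ with $\|\partial^n(h_A-h_{A'})\|\le1$. When $m_1$ is large, $\|h_A(\m)-h_{A'}(\m)\|\ge n\lambda-b$. Hence $n\lambda-b\le2(D\lambda+b)+2$, and letting $\lambda\to\infty$ gives $D\ge n/2$.
\end{proof}

We have not determined the exact value of the optimal distortion in Theorem \ref{duals}.

\begin{thebibliography}{99}

\bibitem{A} I. Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.

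\bibitem{B} S. F. Bellenot, \emph{The $J$-sum of Banach spaces}, J. Funct. Anal. 48 (1982), 95--106.

\bibitem{BLPP} B. M. Braga, G. Lancien, C. Petitjean and A. Proch\'azka, \emph{On Kalton's interlaced graphs and nonlinear embeddings into dual Banach spaces}, arXiv:1909.12132.

\bibitem{BS} A. Brunel and L. Sucheston, \emph{On $J$-convexity and some ergodic super-properties of Banach spaces}, Trans. Amer. Math. Soc. 204 (1975), 79--90.

\bibitem{FOSZ} D. Freeman, E. Odell, B. Sar\i\ and B. Zheng, \emph{On spreading sequences and asymptotic structures}, arXiv:1607.03587.

\bibitem{G} M. Girardi, \emph{The dual of the James tree space is asymptotically uniformly convex}, Studia Math. 147 (2001), 119--130.

\bibitem{JKS} S. Jackson, C. Krause and B. Sar\i, \emph{On coarse geometry of separable dual Banach spaces}, arXiv:2501.01561.

\bibitem{K04} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. 55 (2004), 171--217.

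\bibitem{K} N. J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007), 393--414.

\bibitem{LPP} G. Lancien, C. Petitjean and A. Proch\'azka, \emph{On the coarse geometry of James spaces}, arXiv:1805.05171.

\bibitem{LS} J. Lindenstrauss and C. Stegall, \emph{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. 54 (1975), 81--105.

\bibitem{M} B. Maurey, \emph{Types and $\ell_1$-subspaces}, Longhorn Notes, Texas Functional Analysis Seminar 1982--1983, 123--137.

\bibitem{OR} E. Odell and H. P. Rosenthal, \emph{A double-dual characterization of separable Banach spaces containing $\ell^1$}, Israel J. Math. 20 (1975), 375--384.

\bibitem{R} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $c_0$}, J. Amer. Math. Soc. 7 (1994), 707--748.

\bibitem{S} B. Sar\i, \emph{A coarse-Lipschitz embedding of $c_0$ into a separable dual Banach space}, arXiv:2608.04117.

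\end{thebibliography}

\end{document}
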